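# Proof of delocalisation in a disordered quantum spin chain with long-range interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

The random-field XXZ chain with non-random power-law couplings is studied at infinite temperature, with decay exponents α and β for the transverse and longitudinal interactions. We prove an upper bound on the long-time spin memory, valid for every system size and every realisation of the fields. For 0 < α ≤ 1/2 and β > α, the memory vanishes in the thermodynamic limit at any disorder strength. For α < 1/2 it is lost on the time scale $N^{\alpha-1/2}$. Typical eigenstates are then maximally mixed on typical sets of a few spins. The same conclusions hold on the line β = α for all anisotropies $J_z/J>-1$, which excludes the transition that self-consistent mean-field theory allows there. The bound also constrains the remaining regions of the mean-field phase diagram. The proof exchanges nearby spins on many successive length scales, and uses the splitting between the singlet and triplet states of two spins.

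## 1 Introduction

Sufficiently strong disorder localises a quantum particle [1]. Whether it can also prevent an interacting system from thermalising is the problem of many-body localisation. For short-ranged chains there are proofs of localisation, under assumptions on the level statistics or on the distribution of couplings [2,3].

For power-law interactions, the case against localisation rests mainly on heuristics and numerics. Resonance counting predicts delocalisation for decay exponents below 2 in one dimension [4,5], or below 3/2 with transverse couplings alone [6,7]. Rare thermal regions are argued to destabilise localisation for any power law [8]. Exact diagonalisation supports delocalisation by long-range transverse couplings, but finds little sign of it from longitudinal ones [9,10].

Roy and Logan [11,12] treated the two kinds of coupling separately, in the model

$$
H=\sum_{i=1}^N h_i\sigma_i^z+\sum_{i<j}\sum_{a=x,y,z}J^a_{ij}\sigma_i^a\sigma_j^a,\qquad
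J^x_{ij}=J^y_{ij}=\frac{J}{|i-j|^{\alpha}},\quad J^z_{ij}=\frac{J_z}{|i-j|^{\beta}} . \tag{1}
$$

We take $N$ even, $\alpha>0$, $\beta\ge0$ and, without loss of generality, $J>0$. The fields are arbitrary numbers with $|h_i|\le W$. As in Ref. [11], we work in the sector $M_z=\sum_i\sigma_i^z=0$.

Up to constant factors, their self-consistent mean-field theory is controlled by

$$
\Lambda_N=\frac{J^2g_\alpha(N)}{W^2+J_z^2g_\beta(N)},\qquad g_\alpha(r)=\sum_{n=1}^r n^{-2\alpha}. \tag{2}
$$

Large $\Lambda_N$ signals delocalisation and small $\Lambda_N$ localisation. This gives three regions:

- localised for β ≤ 1/2 and β < α (region I);
- delocalised for α ≤ 1/2 and β > α (region II);
- a transition at finite $W$ for α, β > 1/2 (region III).

On the line β = α < 1/2 the theory allows a transition driven by $J_z/J$, which Ref. [11] left open.

Our central result is a rigorous bound on the memory $q$, the infinite-time and site average of the autocorrelation of $\sigma_i^z$. Define $\Psi(x)=\exp[-c(\ln x)^{1/10}]$ for $x\ge1$, and $\Psi(x)=1$ otherwise. Here and below, $c$ and $C$ are positive constants that may change between formulae. Throughout region II, and on the line β = α ≤ 1/2 with $J_z>-J$, we prove

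$$
q\le C\,\Psi(N)\quad(\alpha<1/2),\qquad q\le C\,\Psi(\ln N)\quad(\alpha=1/2), \tag{3}
$$

for every choice of the fields. For all parameters, we prove that $q$ is small whenever $\Lambda_N$ and $g_\alpha(N)$ are large. The delocalised half of the mean-field criterion thus becomes a theorem. Its converse fails, since on the line β = α the memory vanishes even when $\Lambda_N$ is arbitrarily small.

We know of no earlier proof of delocalisation for the model (1), although we do not reach the whole range predicted by resonance counting. The time scale $N^{\alpha-1/2}$ was found by Bachelard and Kastner [13], exactly for the dephasing of transverse spins in the commuting Ising model. Eigenstate thermalisation has been proved in translation-invariant settings [14], and tested numerically for clean long-range chains [15]. Our argument needs neither solvability nor translation invariance. It uses the approximate permutation symmetry familiar in long-range systems [16]. Its comparison of one observable under two nearby dynamics is in the spirit of deformation arguments in operator algebras [17].

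Section 2 introduces time-averaged operators and the relevant frequency scales. Section 3 proves the bound, and Secs. 4 and 5 apply it to the phase diagram and to eigenstates. Section 6 discusses what remains open.

## 2 Time-averaged operators and frequency scales

Let tr be the normalised trace in the sector $M_z=0$. For operators conserving $M_z$, write $\langle X,Y\rangle=\operatorname{tr}X^\dagger Y$ and $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$. The average of $X(t)=e^{iHt}Xe^{-iHt}$ over times of order $1/\omega$ is

$$
\Phi_\omega X=\omega\int_0^\infty e^{-\omega t}X(t)\,dt . \tag{4}
$$

It satisfies

$$
\|\Phi_\omega X\|_\infty\le\|X\|_\infty,\qquad i[H,\Phi_\omega X]=\omega(\Phi_\omega X-X). \tag{5}
$$

In an eigenbasis of $H$, the map $\Phi_\omega$ multiplies a matrix element of frequency ν by $\omega/(\omega-i\nu)$. For $\Omega>\omega$,

$$
\Big|\frac{\Omega}{\Omega-i\nu}-\frac{\omega}{\omega-i\nu}\Big|^2
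=\frac{\Omega-\omega}{\Omega+\omega}\Big(\frac{\Omega^2}{\Omega^2+\nu^2}-\frac{\omega^2}{\omega^2+\nu^2}\Big).
$$

Hence $\|\Phi_\omega X\|_2$ is non-decreasing in ω, and

$$
\|\Phi_\Omega X-\Phi_\omega X\|_2^2\le\|\Phi_\Omega X\|_2^2-\|\Phi_\omega X\|_2^2 . \tag{6}
$$

It costs nothing to treat several spins at once. Fix a set $S$ of sites and an operator $F$ on $S$ of norm at most one. Fix also $\mu\in\{z,+,-\}$ such that $O_i=\sigma_i^\mu F$ conserves $M_z$ for $i\notin S$, where $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$. Define

$$
Q(\omega)=\frac1N\sum_{i\notin S}\|\Phi_\omega O_i\|_2^2\le1 . \tag{7}
$$

The basic case is $S=\emptyset$ and $O_i=\sigma^z_i$. Then

$$
Q(\omega)=\omega\int_0^\infty e^{-\omega t}\mathcal C(t)\,dt,\qquad \mathcal C(t)=\frac1N\sum_i\operatorname{tr}\sigma_i^z(t)\sigma_i^z,
$$

and $q=Q(0^+)$. The limit $\omega\to0$ is taken at fixed $N$, so $q$ measures memory at infinite time.

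Two frequency scales are associated with a distance $r$:

$$
\varepsilon(r)=J\sqrt{g_\alpha(r)},\qquad
\lambda(r)=\max_{0<|i-j|\le r}\Big[(h_i-h_j)^2+\sum_{l\ne i,j}(J^z_{il}-J^z_{jl})^2\Big]^{1/2}. \tag{8}
$$

They measure how much $H$ changes when two spins are exchanged. With $P_{ij}=(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/2$ the exchange operator,

$$
H-P_{ij}HP_{ij}=\sum_a(\sigma_i^a-\sigma_j^a)\,b^a_{ij},\qquad
b^a_{ij}=\delta_{az}(h_i-h_j)+\sum_{l\ne i,j}(J^a_{il}-J^a_{jl})\sigma_l^a . \tag{9}
$$

Appendix A shows that, for $|i-j|\le r$,

$$
\sum_{l\ne i,j}(J^x_{il}-J^x_{jl})^2\le4\varepsilon(r)^2,\qquad
\lambda(r)\le2W+2|J_z|\sqrt{g_\beta(r)} . \tag{10}
$$

Since the terms of $g_\alpha$ decrease, we also have, for integers $n,r\ge1$,

$$
J\le\varepsilon(r)\le J\sqrt r,\qquad \varepsilon(nr)\le\sqrt n\,\varepsilon(r),\qquad \varepsilon(r+1)\le\sqrt2\,\varepsilon(r). \tag{11}
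$$

Finally, let $[\![X]\!]$ be the Euclidean norm of the coefficients of $X$ in the basis of Pauli strings. Suppose that $X$ conserves $M_z$, that each of its strings acts on at most $d\le4$ sites, and that $N\ge16$. Then (Appendix A)

$$
\|X\|_p\le C\,p^{d/2}[\![X]\!]\qquad(p\ge2). \tag{12}
$$

## 3 Loss of memory: scale-by-scale calculation

Put $\theta=1-2^{-\alpha}$. Throughout this section we fix $\kappa>0$ and integers $1\le r_1\le r_2\le N$ such that

$$
\lambda(r)\le\kappa\,\varepsilon(r)\qquad\text{for all }r_1\le r\le r_2 . \tag{13}
$$

We also assume at least one of the following:

- (a) $J_z\ge0$;
- (b) $\kappa\le\theta/2$;
- (c) $\beta=\alpha$ and $J_z>-J$.

Constants may depend on κ, on a positive lower bound for α, and in case (c) on $J_z/J$. They depend on nothing else.

The key step shows that every sufficiently wide frequency window removes a definite fraction of the memory.

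**Proposition.** *There are constants $B_0$ and $p_0$ with the following property. If $p\ge p_0$, $\omega\ge\varepsilon(r_1)$ and $\Omega:=e^{3p}\omega\le\varepsilon(r_2)$, then*

$$
Q(\omega)\le B_0\,p^8\big[Q(\Omega)-Q(\omega)+(1+|S|)e^{-2p}\big]. \tag{14}
$$

The idea is as follows. If little memory is lost in the window, a time-averaged spin is almost conserved by several Hamiltonians that differ by exchanges of nearby spins. We combine their differences to isolate a single two-spin coupling. The singlet–triplet splitting of that coupling then forces neighbouring spins to have almost the same time average. This common average must be small, because the mean of many spins is small.

### 3.1 Choice of scales

Let $m=\lceil Kp^4\rceil$, where the constant $K$ is fixed in Sec. 3.4. Until then the constants $C$ do not depend on $K$, although $p_0$ may.

Let ℓ be the least integer with $\varepsilon(\ell)\ge e^p\omega$, and set

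$$
L=3m\ell,\qquad \varepsilon=\varepsilon(\ell),\qquad E=\varepsilon(4L).
$$

Equation (11) gives $\varepsilon\le\sqrt2e^p\omega$ and $\ell\ge\varepsilon^2/J^2$. For $p\ge p_0$, therefore,

$$
\omega\le e^{-p}\varepsilon,\qquad \varepsilon\le E\le\sqrt{12m}\,\varepsilon,\qquad E\le e^{-p}\Omega,\qquad \ell\ge e^{2p}. \tag{15}
$$

Since $\varepsilon(r_2)\ge e^pE$, Eq. (11) also gives $r_1\le\ell<4L\le r_2$ and $L\le e^{-2p}N$.

Divide the chain into consecutive cells with lengths in $[L,2L)$. Assign to each cell $U$ its right neighbour $U'$, or its left neighbour if $U$ is the last cell. Call $U$ *good* if $U\cup U'$ avoids $S$. We work in one good cell until the end of Sec. 3.4.

For $j\notin S$, define $\delta_j\ge0$ by

$$
\delta_j^2=\|\Phi_\Omega O_j\|_2^2-\|\Phi_\omega O_j\|_2^2,
$$

and let $\delta_U^2$ be the mean of $\delta_j^2$ over $U$.

Cut the first $L$ sites of $U'$ into $m$ segments of length $3\ell$. In the middle third of segment $s$, choose the site $j_s$ that minimises $\delta_j^2+\delta_{j+\ell}^2$. Put $j_s'=j_s+\ell$ and $I_s=\{j_s-\ell,\dots,j_s-1\}$. All these sites lie in segment $s$. A minimum is at most a mean, and $|U'|<6m\ell$, so

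$$
\frac1m\sum_s(\delta_{j_s}+\delta_{j_s'})\le\sqrt{12}\,\delta_{U'} . \tag{16}
$$

### 3.2 Exchanged Hamiltonians and a two-spin coupling

Let Π permute sites outside $S$, with $\Pi O_j\Pi^\dagger=O_i$. Let $\tilde\Phi$ be the time average for $\tilde H=\Pi H\Pi^\dagger$. Then

$$
\|\Phi_\omega O_i-\tilde\Phi_\omega O_i\|_2\le\delta_i+\delta_j+2\|\tilde H-H\|_2/\Omega . \tag{17}
$$

To see this, note that $\tilde\Phi_\nu O_i=\Pi(\Phi_\nu O_j)\Pi^\dagger$ for every ν. By Eq. (6), replacing ω by Ω in the two terms costs at most $\delta_i+\delta_j$. Duhamel's formula gives $\|e^{i\tilde Ht}-e^{iHt}\|_2\le t\|\tilde H-H\|_2$, which bounds the remaining difference at frequency Ω.

Now fix distinct sites $i,k\in U$, and define

$$
H_s=P_{ij_s}HP_{ij_s},\qquad H_s'=P_{ij_s}P_{j_sj_s'}HP_{j_sj_s'}P_{ij_s}.
$$

In these Hamiltonians spin $i$ occupies the positions $j_s$ and $j_s'$ respectively. Equation (17) thus applies to them with $j=j_s$ and $j=j_s'$. By Eq. (9), their difference is

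$$
\Delta_s=H_s-H_s'=\sum_a(\sigma_i^a-\sigma^a_{j_s'})\Big(\eta_s^a+\sum_{l\ne i,j_s'}u^a_{sl}\sigma_l^a\Big). \tag{18}
$$

Here $\eta_s^a=\delta_{az}(h_{j_s}-h_{j_s'})$ and $u^a_{sl}=J^a_{j_sl}-J^a_{j_s'l}$, except that $l$ is replaced by $i$ on the right when $l=j_s$. By Eqs. (10) and (13), the squares of these coefficients sum to at most $C\varepsilon^2$. Likewise $[\![H_s-H]\!]$ and $[\![H_s'-H]\!]$ are at most $CE$.

For $l=j_s-n\in I_s$ we have $u^x_{sl}=J[n^{-\alpha}-(n+\ell)^{-\alpha}]\ge\theta Jn^{-\alpha}$. Hence $w_s:=\sum_{l\in I_s}(u^x_{sl})^2\ge\theta^2\varepsilon^2$. Define

$$
G_s=\sum_{n\in I_s}v_{sn}\,\boldsymbol\sigma_k\cdot\boldsymbol\sigma_n,\qquad v_{sn}=\frac{u^x_{sn}}{m\,w_s}. \tag{19}
$$

The weights obey $\sum_nu^x_{sn}v_{sn}=1/m$ and $\sum_nv_{sn}^2\le(\theta m\varepsilon)^{-2}$. The operators $G_s$ have two useful properties.

*First, they isolate the coupling between $i$ and $k$:*

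$$
\sum_{s=1}^m\Delta_sG_s=V+R,\qquad V=\sigma_i^x\sigma_k^x+\sigma_i^y\sigma_k^y+\xi\,\sigma_i^z\sigma_k^z,\qquad [\![R]\!]\le Cm^{-1/2}, \tag{20}
$$

where $\xi=\sum_s\sum_{n\in I_s}u^z_{sn}v_{sn}$.

To prove this, multiply Eq. (18) by $\sum_{n,b}v_{sn}\sigma_n^b\sigma_k^b$. The terms with $l=n$ and $a=b$ give

$$
\sum_s\sum_a\Big(\sum_{n\in I_s}u^a_{sn}v_{sn}\Big)(\sigma_i^a-\sigma^a_{j_s'})\sigma_k^a .
$$

The part containing $\sigma_i$ is $V$. The other part consists of $3m$ distinct strings, each with coefficient at most $C/m$ in modulus.

Every remaining term is a multiple of a Pauli string on at most four sites, and acts non-trivially on $n$. A given string arises from a bounded number of terms. Indeed, $n$ lies in its support and determines $s$, while $l$ lies in its support or equals $k$. The squared coefficients of these terms sum to at most $C\sum_s\varepsilon^2\sum_nv_{sn}^2\le C/m$. This proves Eq. (20).

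In case (a), $\xi\ge0$. In case (b), the Cauchy–Schwarz inequality gives $|\xi|\le\kappa/\theta\le1/2$. In case (c), $\xi=J_z/J$. Thus $1+\xi$ is always bounded below by a positive constant.

*Second, the $G_s$ evolve slowly.* Equation (9) gives

$$
[H,\boldsymbol\sigma_k\cdot\boldsymbol\sigma_n]=2(H-P_{kn}HP_{kn})P_{kn}=-2i\sum_a(\boldsymbol\sigma_k\times\boldsymbol\sigma_n)^a\,b^a_{kn}.
$$

Each string here acts on $\{k,n\}$ or $\{k,n,l\}$, and so arises from at most two values of $n$. Since $|k-n|<4L$, it follows that $[\![\,[H,G_s]\,]\!]\le CE/(m\varepsilon)$.

Write $P=P_{ik}$, and let $\tilde H$ denote $H_s$ or $H_s'$. By Eq. (12), the following bounds hold in every norm with index between 2 and $4p$:

$$
\begin{gathered}
\|\Delta_s\|\le Cp\varepsilon,\qquad \|\tilde H-H\|+\|[H,P]\|\le CpE,\qquad \|R\|\le Cp^2m^{-1/2},\\
\|G_s\|\le\frac{Cp}{m\varepsilon},\qquad \|[H,G_s]\|\le\frac{Cp^2E}{m\varepsilon}.
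\end{gathered} \tag{21}
$$

At index 2 the factors of $p$ can be omitted.

### 3.3 Constraint on the time-averaged spin

Set

$$
T=\Phi_\omega O_i,\qquad X=[P,T],\qquad \tau=\|T\|_2+e^{-p}.
$$

For $Z=T$ or $Z=X$, we have $\|Z\|_\infty\le2$ and $\|Z\|_2\le2\tau$. With $1/p'=1/2-1/p$, interpolation gives $\|Z\|_{p'}\le2\tau^{1-2/p}\le2e^2\tau$. Hölder's inequality then yields

$$
\|Y_1ZY_2\|_2\le C\tau\,\|Y_1\|_{2p}\|Y_2\|_{2p} \tag{22}
$$

for any $Y_1,Y_2$.

We test the near-conservation of $T$ against $Y=XG_s$. Equations (21) and (22) give $\|Y\|_2\le C\tau p/(m\varepsilon)$. Moreover,

$$
[\tilde H,Y]=[[H,P],T]\,G_s+[P,[H,T]]\,G_s+X[H,G_s]+[\tilde H-H,XG_s].
$$

By Eq. (5), the second term has 2-norm at most $4\omega\|G_s\|_2\le C\tau/m$. By Eqs. (21) and (22), each of the others has 2-norm at most $C\tau p^2E/(m\varepsilon)$. Using Eq. (15),

$$
\|[\tilde H,Y]\|_2\le C\tau p^2m^{-1/2}.
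$$

Let $\tilde T=\tilde\Phi_\omega O_i$. Cyclicity of the trace gives

$$
\langle Y,[\tilde H,T]\rangle=\langle Y,[\tilde H,\tilde T]\rangle+\langle[\tilde H,Y],\,T-\tilde T\rangle .
$$

The first term is at most $2\omega\|Y\|_2$ in modulus. In the second, Eq. (17) gives $\|T-\tilde T\|_2\le\delta_i+\delta_j+Ce^{-p}$, with $j=j_s$ or $j_s'$. Subtracting the identities for $H_s$ and $H_s'$, we obtain

$$
|\langle XG_s,[\Delta_s,T]\rangle|\le C\tau p^2m^{-1/2}\big(\delta_i+\delta_{j_s}+\delta_{j_s'}+e^{-p}\big). \tag{23}
$$

Next we move $G_s$ inside the commutator. With $A=\Phi_\Omega O_i$, there is the exact identity

$$
\langle X,[\Delta_sG_s,T]\rangle=\langle XG_s,[\Delta_s,T]\rangle+\langle\Delta_sX,[G_s,A]\rangle+\langle[G_s,\Delta_sX],\,T-A\rangle . \tag{24}
$$

The operators $G_s$ and $O_i$ have disjoint supports. Therefore

$$
\|[G_s,O_i(t)]\|_2=\|[G_s(-t)-G_s,O_i]\|_2\le2t\,\|[H,G_s]\|_2 ,
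$$

and so $\|[G_s,A]\|_2\le2\|[H,G_s]\|_2/\Omega$. The second term of Eq. (24) is thus at most $C\tau pe^{-p}/m$ in modulus. By Eqs. (6), (21) and (22), the third is at most $C\tau p^2\delta_i/m$. Both are covered by the right side of Eq. (23).

Now sum Eq. (24) over $s$, and use Eqs. (16) and (20). The remainder $R$ contributes $|\langle X,[R,T]\rangle|\le C\tau^2p^2m^{-1/2}$, so that

$$
|\langle X,[V,T]\rangle|\le Cp^2m^{-1/2}\tau^2+Cp^2m^{1/2}\tau\,(\delta_i+\delta_{U'}+e^{-p}). \tag{25}
$$

### 3.4 Singlet–triplet splitting

The left side of Eq. (25) has a lower bound that holds for any operator $T$. The coupling $V$ equals $v_0=-2-\xi$ on the singlet of spins $i,k$. On the triplet its eigenvalues are $2-\xi$ and ξ. Hence $V-v_0\ge\gamma:=\min(4,2+2\xi)>0$ on the triplet.

Let $T_{+-}$ be the block of $T$ mapping singlet to triplet, and $T_{-+}$ the reverse block. Then $X=2(T_{+-}-T_{-+})$, and

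$$
\langle X,[V,T]\rangle=2\langle T_{+-},(V-v_0)T_{+-}\rangle+2\langle T_{-+},T_{-+}(V-v_0)\rangle\ge\frac\gamma2\|X\|_2^2 .
$$

Combine this with Eq. (25) and the inequality $m^{1/2}\tau y\le m^{-1/2}\tau^2+m^{3/2}y^2$. The result is

$$
\|X\|_2^2\le Cp^2m^{-1/2}\tau^2+Cp^2m^{3/2}\big(\delta_i^2+\delta_{U'}^2+e^{-2p}\big). \tag{26}
$$

Write $T_j=\Phi_\omega O_j$, so that $\|X\|_2=\|T_i-PT_iP\|_2$. The operator $PT_iP$ is the time average of $O_k$ under $PHP$. Equation (17) therefore gives

$$
\|T_i-T_k\|_2\le\|X\|_2+\delta_i+\delta_k+Ce^{-p}. \tag{27}
$$

Let $Q_U$ be the mean of $\|T_i\|_2^2$ over $U$, and $\bar O$ the mean of $O_i$. For $i\ne k$, we have $\operatorname{tr}\sigma_i^z\sigma_k^z=-1/(N-1)$ and $\operatorname{tr}\sigma_i^+\sigma_k^-=0$. Since $F$ has norm at most one, $\|\bar O\|_2^2\le1/|U|\le e^{-2p}$. Consequently

$$
\frac1{|U|^2}\sum_{i,k\in U}\|T_i-T_k\|_2^2=2Q_U-2\|\Phi_\omega\bar O\|_2^2\ge2Q_U-2e^{-2p}.
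$$

Inserting Eqs. (26) and (27), we find a constant $C_1$, independent of $K$, such that

$$
Q_U\le C_1p^2m^{-1/2}Q_U+Cp^2m^{3/2}\big(\delta_U^2+\delta_{U'}^2+e^{-2p}\big).
$$

Choose $K=4C_1^2$. The first term on the right is then at most $Q_U/2$, and hence

$$
Q_U\le Cp^8\big(\delta_U^2+\delta_{U'}^2+e^{-2p}\big).
$$

Multiply by $|U|/N$ and sum over good cells. Each cell occurs as $U'$ at most twice, and $|U|\le2|U'|$. The δ-terms therefore sum to at most $5[Q(\Omega)-Q(\omega)]$. The cells that are not good contain at most $6L|S|\le6|S|e^{-2p}N$ sites. This proves the Proposition. ∎

### 3.5 Criterion for delocalisation

**Theorem.** *Assume Eq. (13) and one of (a)–(c). Then, for every $\omega\le\varepsilon(r_1)$,*

$$
Q(\omega)\le C(1+|S|)\,\Psi\!\left(\frac{\varepsilon(r_2)}{\varepsilon(r_1)}\right). \tag{28}
$$

*Proof.* Let $y=\ln[\varepsilon(r_2)/\varepsilon(r_1)]$, and put $B=B_0p^8$, $n_*=\lfloor y/3p\rfloor$ and $\omega_n=e^{3pn}\varepsilon(r_1)$. For $p\ge p_0$ and $n<n_*$, Eq. (14) reads

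$$
Q(\omega_n)\le\frac B{1+B}\big[Q(\omega_{n+1})+(1+|S|)e^{-2p}\big].
$$

Iterating, and using $Q\le1$, we get

$$
Q(\omega_0)\le e^{-n_*/(1+B)}+B(1+|S|)e^{-2p}.
$$

Take $p=cy^{1/10}$, with $c$ small enough that $n_*\ge p(1+B)$ whenever $p\ge p_0$. Then $Q(\omega_0)\le C(1+|S|)e^{-p}$. If $p<p_0$, this bound follows from $Q\le1$ after enlarging $C$. Monotonicity of $Q$ completes the proof. ∎

The mean-field parameter (2) involves only the scale $N$, whereas Eq. (28) can use any range of scales. The following special case makes the connection.

**Corollary.** *For all parameters and all $\omega>0$, with constants depending only on a positive lower bound for α,*

$$
Q(\omega)\le C(1+|S|)\,\Psi\!\left(\frac{J^2g_\alpha(N)}{\omega^2+J^2+W^2+J_z^2g_\beta(N)}\right). \tag{29}
$$

*Proof.* By Eq. (10), $\lambda(r)\le\lambda_*:=2W+2|J_z|\sqrt{g_\beta(N)}$ for $r\le N$. Let $r_1$ be the least integer with $\varepsilon(r_1)\ge\max(\omega,2\lambda_*/\theta)$. If there is no such $r_1\le N$, the argument of Ψ is bounded and the claim is trivial. Otherwise Eq. (11) gives $\varepsilon(r_1)\le C(\omega+J+\lambda_*)$, and we apply case (b) with $r_2=N$ and $\kappa=\theta/2$. Constant factors and fixed powers in the argument of Ψ only change $C$ and $c$. ∎

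## 4 Phase diagram

We now take $O_i=\sigma_i^z$ and examine each part of the mean-field diagram.

**Region II: α ≤ 1/2 and β > α.** For fixed parameters and $\omega\to0$, the argument of Ψ in Eq. (29) grows as a power of $N$ if α < 1/2, and as $\ln N$ if α = 1/2. This proves Eq. (3) for either sign of $J_z$. More generally, $Q(\omega)\to0$ whenever ω and $W$ are both $o(\varepsilon(N))$.

The condition on ω is sharp. The commutator $[H,\sigma_i^z]$ is a sum over $j$ of orthogonal terms, each of norm at most $4J^x_{ij}$. Thus $\|[H,\sigma_i^z]\|_2^2\le32\varepsilon(N)^2$, and

$$
\mathcal C(t)\ge1-16\,\varepsilon(N)^2t^2 .
$$

Memory is therefore intact at times much shorter than $1/\varepsilon(N)$, and its average over much longer times vanishes. This relaxation time is of order $N^{\alpha-1/2}/J$ for α < 1/2, and $(\ln N)^{-1/2}/J$ for α = 1/2.

**The line β = α ≤ 1/2.** Here $\Lambda_N\to J^2/J_z^2$, so the mean-field criterion indicates localisation at large $J_z/J$. However, Eq. (10) gives $\lambda(r)\le2W+2|J_z|\varepsilon(r)/J$. For $J_z>-J$ we may apply case (c) with $\kappa=2+2|J_z|/J$ and $r_2=N$, taking for $r_1$ the least integer with $\varepsilon(r_1)\ge\max(\omega,W)$. This gives

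$$
Q(\omega)\le C\,\Psi\!\left(\frac{\varepsilon(N)}{\omega+J+W}\right). \tag{30}
$$

Equation (3) and the relaxation time above follow as in region II. In particular, *no finite positive value of $J_z/J$ localises the spins on this line.*

**Region III: α, β > 1/2.** Equation (29) becomes

$$
\limsup_{N\to\infty}q\le C\,\Psi\!\left(\frac{J^2\zeta(2\alpha)}{J^2+W^2+J_z^2\zeta(2\beta)}\right), \tag{31}
$$

with absolute constants, where ζ is the Riemann zeta function. Fix β, $J_z$ and a level $q_0>0$. As α decreases to 1/2, retaining memory $q_0$ requires $W\ge c(q_0)\,J(2\alpha-1)^{-1/2}$. The divergence of the mean-field critical disorder thus holds as a rigorous lower bound on this threshold.

**Region I, with β < α < 1/2.** Mean-field theory predicts localisation, since $\Lambda_N\to0$ for β > 0 and $J_z\ne0$. We show that the memory nevertheless tends to zero towards both edges of this triangle, β = α and β = 0.

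Near β = α, take $J_z\ge0$ and use $g_\beta(r)\le r^{2(\alpha-\beta)}g_\alpha(r)$. Equation (13) then holds with $r_1=1$, $r_2=\lfloor e^{1/(\alpha-\beta)}\rfloor$ and $\kappa=1+(2W+2eJ_z)/J$. Since $\varepsilon(r)\ge Jr^{1/2-\alpha}$, case (a) gives

$$
\limsup_{N\to\infty}q\le C\exp\big[-c\,(\alpha-\beta)^{-1/10}\big]. \tag{32}
$$

The constants depend on α, $W/J$ and $J_z/J$, but not on β.

Near β = 0, Appendix A gives $\lambda(r)\le2W+C\beta|J_z|\sqrt r$. Choose $r_2$ of order $(J/\beta J_z)^2$, so that the second term is at most $\theta J/4$ for $r\le r_2$. Let $r_1$ be the least integer with $\varepsilon(r_1)\ge8W/\theta$. Case (b) gives

$$
\limsup_{N\to\infty}q\le C\,\Psi\!\left(\frac J{\beta|J_z|}\right), \tag{33}
$$

with constants depending only on α and $W/J$. If $r_1>r_2$ this bound is trivial.

At β = 0 itself, the longitudinal interaction is constant in the sector. Equation (29) with $J_z=0$ then gives Eq. (3) for every 0 < α ≤ 1/2.

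## 5 Consequences for eigenstates

Let $\mathbb E_\psi$ denote the uniform average over any orthonormal basis of the sector. For any operator $Z$ we have $\mathbb E_\psi|\langle\psi|Z|\psi\rangle|^2\le\|Z\|_2^2$. In an eigenbasis of $H$, the operators $O_i$ and $\Phi_\omega O_i$ have the same diagonal elements. Hence

$$
\frac1N\sum_{i\notin S}\mathbb E_\psi|\langle\psi|O_i|\psi\rangle|^2\le Q(0^+). \tag{34}
$$

Let $\rho_\psi^D$ be the reduced state of an eigenstate ψ on a uniformly random set $D$ of $n\le N/2$ sites. Expand it in the orthogonal basis of products of $1,\sigma^z,\sigma^+,\sigma^-$, whose elements have Hilbert–Schmidt norm at least one. Products that change $M_z$ have zero expectation. Every other non-trivial product has the form $O_i$ with $|S|=n-1$, so Eq. (34) applies on averaging over the position of one spin.

There are fewer than $4^n$ such products, and the squared trace norm is at most $2^n$ times the squared Hilbert–Schmidt norm. Wherever Eq. (3) was derived above, we therefore obtain

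$$
\mathbb E_D\,\mathbb E_\psi\big\|\rho^D_\psi-2^{-n}\mathbb 1\big\|_{\rm trace}^2\le C\,n\,8^n\,\Psi(N), \tag{35}
$$

with $\Psi(\ln N)$ in place of $\Psi(N)$ at α = 1/2. This is weak eigenstate thermalisation for typical sets of $n$ spins, in every disorder realisation. The case $n=2$ also excludes spin-glass order of typical eigenstates in any spin component.

The first inequality of this section can also be applied to $Z=\Phi_\omega\sigma_i^z$ in the basis of $\sigma^z$ product states. It shows that, after a quench from almost any such state, the time-averaged magnetisation tends to zero at almost every site.

## 6 Discussion

We have proved that the chain (1) loses its spin memory throughout the mean-field delocalised region with α > 0. The same is true on the line β = α ≤ 1/2 for $J_z>-J$, and on the line β = 0 for α ≤ 1/2. Only differences of local fields enter the argument. Each range of distances over which the transverse differences are at least comparable to the longitudinal ones removes a further fraction of the memory. A criterion evaluated at the single scale $N$ misses this accumulation.

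The argument also distinguishes spins from fermions, which the mean-field theory does not. Roy and Logan argue that the fermionic chain is localised at β = 0 for every α, where it is non-interacting [11]. The spin chain is delocalised there for 0 < α ≤ 1/2.

Several questions remain open. In the interior of region I, and for α > 1/2, the number of usable scales stays finite. Our bounds there do not prove $q\to0$, so they do not establish the larger delocalised region predicted in Refs. [4–8]. We have not treated α = 0, or $J_z\le-J$ on the line β = α. Equation (35) says nothing about contiguous blocks of spins or about level statistics. We do not expect the exponent 1/10 to be optimal.

## A Bounds on coupling differences and moments

**Coupling differences.** Let $f\ge0$ be non-increasing, and put $d=|i-j|$. For $x\ge y\ge0$ we have $(x-y)^2\le x^2-y^2$. The sites on either side of the interval between $i$ and $j$ therefore contribute at most

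$$
\sum_{n\ge1}[f(n)-f(n+d)]^2\le\sum_{n=1}^df(n)^2
$$

to $\sum_{l\ne i,j}[f(|i-l|)-f(|j-l|)]^2$. The sites inside contribute at most $2\sum_{n<d}f(n)^2$. Taking $f(n)=n^{-\alpha}$ and $f(n)=n^{-\beta}$ proves Eq. (10).

For small β, use instead $|n^{-\beta}-n'^{-\beta}|\le\beta|\ln(n/n')|$ for $n,n'\ge1$. The same sum is then at most

$$
4\beta^2\sum_{n\ge1}\ln^2(1+d/n)\le4\beta^2d\int_0^\infty\ln^2(1+1/x)\,dx\le C\beta^2d .
$$

This is the estimate used for Eq. (33).

**Moments.** We use the hypercontractive inequality of Montanaro and Osborne [18], in the following form. If a Hermitian operator $Y$ on qubits has Pauli strings of length at most $d$, then for $p\ge2$ its $p$-norm in the *full* normalised trace is at most $(p-1)^{d/2}[\![Y]\!]$. Splitting into Hermitian and anti-Hermitian parts extends this to any $Y$, at the cost of a factor 2.

To pass to the sector $M_z=0$, divide the chain into 16 intervals of length at most $\lceil N/16\rceil$. Group the strings of $X$ by the set of intervals that they meet, which produces a bounded number of pieces $Y$. Each piece has $[\![Y]\!]\le[\![X]\!]$ and acts on $n\le4\lceil N/16\rceil\le N/2$ sites. Each also conserves $M_z$, because rotations about the $z$ axis preserve the supports of strings.

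The uniform state of the sector has a diagonal reduced density matrix on these $n$ sites. By Stirling's formula, its entries are at most

$$
\binom{N-n}{\lfloor(N-n)/2\rfloor}\Big/\binom N{N/2}\le C\,2^{-n}.
$$

The sector trace of $|Y|^p$ is therefore at most $C$ times its full normalised trace. Summing over the pieces proves Eq. (12).
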